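\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\N{{\mathcal N}}
\def\one{{\mathbf 1}}
\def\lam{\lambda}
\def\vp{\varphi}
\def\ve{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Shape optimization problems without open solutions]{Spectral shape optimization problems\\ without open solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49Q10, 35P15, 35R35, 35R11}
\keywords{Shape optimization, Dirichlet eigenvalues, quasi-open sets}

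\begin{abstract}
Existence theorems of Buttazzo--Dal Maso type, local or nonlocal, produce optimal sets that are only quasi-open. We show that in the local case this cannot be improved, even for a single eigenvalue and smooth data. For all $n\ge2$ and $k\ge3$ there is $V\in C_c^\infty(\R^n)$ such that the $k$-th Dirichlet eigenvalue of $-\Delta+V$ has a minimizer of given volume, but no open one. The same happens for the third eigenvalue of the Laplace--Beltrami operator, for smooth metrics on the sphere arbitrarily close to the round one. The Euclidean example is the limit of the optimal sets of the corresponding fractional problems.
\end{abstract}

\maketitle

\section{Introduction}

Given a cost $F$ and a class $\A$ of admissible sets, shape optimization deals with the problem
\begin{equation}\label{min}
\min_{A\in\A}F(A).
\end{equation}
Its basic existence theorem is due to Buttazzo and Dal Maso \cite{BDM}. It gives a solution when $F$ is decreasing and $\gamma$-lower semicontinuous, and $\A$ consists of the quasi-open subsets of a bounded box with a constraint on their measure. Fern\'andez Bonder, Ritorto and Salort \cite{FRS} proved the analogous theorem for the fractional Laplacian $(-\Delta)^s$, and showed that the fractional problems converge to the classical one as $s\uparrow1$. In both works the leading example of a cost is the $k$-th Dirichlet eigenvalue $\lam_k$. For the Laplacian, the box was removed in \cite{Bu,MP}.

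Quasi-open sets are admitted in these theorems in order to gain compactness, and the first question of the regularity theory is whether \eqref{min} has an \emph{open} solution. For $\lam_k$ this is a long-standing problem; see the books \cite{BB,He}, the survey \cite{But} and the introduction of \cite{KL2}.

The answer is known to be positive in several situations. For instance, the first eigenvalue is treated in \cite{BL}, the second one in \cite{MTV2}, and costs such as $\lam_1+\dots+\lam_k$ in \cite{BMPV,KL1,MTV1}. Results of this type do not depend on the exact form of the operator. They have been extended to Riemannian manifolds \cite{LS}, to operators with drift \cite{RTV} and to variable coefficients \cite{Tr}.

Less is known for $\lam_k$ alone with $k\ge3$. In \cite{BMPV} the authors prove that an optimal set has a Lipschitz $k$-th eigenfunction, but the continuity of the lower ones is left open. In \cite{KL2} it is shown that the boundary is smooth outside a set of codimension three and a set of points of density one, for which no estimate is obtained.

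Finally, for the fractional Laplacian, the optimal sets for $\lam_1^s+\dots+\lam_k^s$ are shown to be open in \cite{To}. The single eigenvalue $\lam^s_k$ is studied in \cite{Za}, where boundary points of density one are excluded when it is simple.

\medskip

The aim of this article is to show that, for second order operators with $C^\infty$ coefficients, the answer is negative. We do so for Schr\"odinger operators in $\R^n$, for every $n\ge2$ and $k\ge3$, and for the Laplace--Beltrami operator of nearly round spheres. To our knowledge these are the first eigenvalue minimization problems with smooth data that have no open solution. Our theorems do not decide the case of the Euclidean Laplacian without potential. They show that no argument which is stable under smooth perturbations of the operator can prove openness there.

In our examples the optimal set has infinitely many thin holes, which are dense in a piece $I$ of the nodal set of the $k$-th eigenfunction. Roughly speaking, three facts are combined:
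\begin{itemize}
\item every optimal set has exactly these holes;
\item the holes have small capacity, so they hardly affect the lower eigenvalues;
\item an open set that omits the holes omits all of $I$, and this pushes one of the lower eigenvalues above the optimal value.
\end{itemize}

It is known in other problems that smooth, non-analytic data allow very general singular sets. See Schaeffer \cite{Sc} for the obstacle problem and Simon \cite{Si} for stable minimal hypersurfaces. Closest to us, David, Engelstein, Smit Vega Garcia and Toro \cite{DEST} construct almost-minimizers of the two-phase Bernoulli problem with Cantor-like sets of branch points. Our way of producing holes is in this spirit. A large singular set, however, does not by itself exclude open solutions: if a second eigenfunction $u$ of an optimal set for $\lam_2$ is continuous and changes sign, then $\{u\ne0\}$ is an open optimal set. The new points are the role of the lower eigenvalues, and the proof that the set we construct is a global minimizer and is essentially the only one.

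\section{Setting of the problem}

\subsection{Some preliminaries and notation}
Throughout, $n\ge2$. Sobolev functions are identified with their quasi-continuous representatives. For a quasi-open set $A$, the space $H^1_0(A)$ consists of the functions of $H^1(\R^n)$ that vanish quasi-everywhere outside $A$. If $v\in H^1(\R^n)$, then $\{v\neq0\}$ is quasi-open and $\nabla v=0$ a.e.\ in $\{v=0\}$. We refer to \cite{BB} for these facts. We write $v^\pm=\max\{\pm v,0\}$.

For a bounded function $V$ and a quasi-open set $A$ of finite measure, let
$$
Q_V(v)=\int_{\R^n}\big(|\nabla v|^2+Vv^2\big),\qquad
\lam_j(A;V)=\min_{\substack{E\subset H^1_0(A)\\ \dim E=j}}\ \max_{v\in E\setminus\{0\}}\frac{Q_V(v)}{\|v\|_2^2}.
$$
The associated bilinear form is $Q_V(\cdot,\cdot)$. For a metric $g$ on the sphere $\S^n$, we denote by $\lam_j(A;g)$ the Dirichlet eigenvalues of $-\Delta_g$ in $A\subset\S^n$.

For $0<s<1$, the $s$-quasi-open sets and the spaces $H^s_0(A)$ are defined in the same way, using the capacity of $H^s(\R^n)$. The eigenvalues $\lam_j^s(A;V)$ of $(-\Delta)^s+V$ are those of the form
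$$
Q^s_V(v)=\int_{\R^n}|\xi|^{2s}|\hat v|^2+\int_{\R^n}Vv^2,
$$
where $\hat v$ is the unitary Fourier transform. A quasi-open set $A$ is $s$-quasi-open, and $H^1_0(A)\subset H_0^s(A)$.

\subsection{Statements of the main results}
Given an open set $\Omega\subset\R^n$ and $c>0$, we consider the problem
\begin{equation}\label{problem}
\min\{\lam_k(A;V)\colon A\subset\Omega\text{ quasi-open},\ |A|\le c\}.
\end{equation}

\begin{teo}\label{main}
Let $k\ge3$ and $c>0$, and let $\Omega_0\subset\R^n$ be an open ball with $|\Omega_0|>c$. There exist $V\in C_c^\infty(\Omega_0)$ and a quasi-open set $A_*\subset\Omega_0$ with $|A_*|=c$ such that the following holds for every open set $\Omega\supset\Omega_0$, including $\Omega=\R^n$.
\begin{enumerate}
\item[(i)] $A_*$ solves \eqref{problem}, and every solution coincides with $A_*$ up to a set of measure zero.
\item[(ii)] No open set solves \eqref{problem}.
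\item[(iii)] There is a compact set $\Sigma$ with $\H^{n-1}(\Sigma)>0$ such that $A_*$ has density one at every $z\in\Sigma$, although $|B_\rho(z)\setminus A_*|>0$ for all $\rho>0$.
\end{enumerate}
\end{teo}

\begin{remark}
The infimum over open sets equals the minimum in \eqref{problem}. To see this, enlarge $A_*$ to an open subset of $\Omega_0$ of slightly larger measure, and contract it towards the center of $\Omega_0$. Hence the problem posed in the class of open sets has no solution either.

Moreover, on every optimal set at least one of the first $k$ eigenfunctions $v_1,\dots,v_k$ is discontinuous. Otherwise $\bigcup_j\{v_j\ne0\}$ would be an open solution for $\Omega=\R^n$.
\end{remark}

The potential in Theorem \ref{main} is large. The next result shows that the phenomenon needs neither a potential nor a large perturbation.

\begin{teo}\label{main.sphere}
Every $C^\infty$ neighborhood of the round metric of $\S^n$ contains a smooth metric $g$ such that, for some $0<c<\vol_g(\S^n)$, the problem
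$$
\min\{\lam_3(A;g)\colon A\subset\S^n\text{ quasi-open},\ \vol_g(A)\le c\}
$$
has a solution $A_*$ with the properties {\rm(i)--(iii)}. In particular, it has no open solution.
\end{teo}

Lastly, the set $A_*$ of Theorem \ref{main} is the one selected by the passage from nonlocal to local problems studied in \cite{FRS}.

\begin{teo}\label{main.s}
In the situation of Theorem \ref{main}, let $\Omega$ be bounded. For $0<s<1$, let $A_s$ minimize $\lam_k^s(\,\cdot\,;V)$ among the $s$-quasi-open subsets of $\Omega$ of measure at most $c$. Then
$$
\lam_k^s(A_s;V)\to\lam_k(A_*;V)\quad\text{and}\quad |A_s\triangle A_*|\to0\qquad\text{as }s\uparrow1 .
$$
\end{teo}

The three theorems are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}, respectively.

\subsection{Examples}
The conclusion carries over to other operators. Let $\Omega\supset\Omega_0$ be bounded, and let $\rho>0$ be the first eigenfunction of $-\Delta+V$ in a ball containing $\overline\Omega$. Division by $\rho$ transforms $-\Delta+V$ into $-\Delta-2\nabla\log\rho\cdot\nabla$ plus a constant. So for every $k\ge3$ there is a Laplacian with a smooth gradient drift whose $k$-th eigenvalue has no open minimizer. This should be compared with the regularity theorem of \cite{RTV} for $k=1$.

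The spectral power of order $s$ of the Dirichlet Laplacian of $A$ has eigenvalues $\lam_j(A;g)^s$. Hence Theorem \ref{main.sphere} also holds for these nonlocal operators. We make no such claim for the operator $(-\Delta)^s$ of Theorem \ref{main.s}.

\section{Proof of Theorem \ref{main}}\label{sec1}

We work near the unit ball $B$, with a potential $W$ that differs from $V$ by a constant and for which the optimal value is $0$.

The plan is to prescribe the $k$-th eigenfunction $u$ and to define $W=\Delta u/u$. We first arrange that $\lam_{k-1}$ lies barely below $\lam_k=0$, and that on the nodal set $|\nabla u|\ge1$, with equality exactly on a small cap $I$. Then we open holes along $I$, keeping $|\nabla u|=1$ on their boundary. Finally we prove that $u$ belongs to $H^1_0(A)$ for every competitor $A$ with $\lam_k(A)\le0$.

\medskip

Fix radii $0<r_1<\dots<r_{k-2}<1$, and let $Z$ be the union of the spheres $\{|z|=r_i\}$. Let $\tau$ be the radial harmonic function in $\R^n\setminus\{0\}$ that vanishes on $\partial B$ and has outer normal derivative $-1$ there. Thus $|\nabla\tau|=|z|^{1-n}$, and we set $\tau(0)=+\infty$. Fix a smooth convex function $\phi$ on $[0,\infty)$ with
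$$
\phi(t)=\sinh t\quad\text{for }t\le2,\qquad \phi(t)=at-b\quad\text{for }t\ge3,
$$
so that $a\ge\cosh 2$. Fix also $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$.

\begin{defi}
A \emph{profile} is a function $u\in C^\infty(\overline B)$ such that $u=a\tau$ near $\partial B$, the zero set of $u$ in $B$ is $Z$, and $\nabla u\ne0$, $\Delta u=0$ on $Z$. It is \emph{balanced} if $|\nabla u|=1$ on $Z$. Its \emph{potential} is $W=\Delta u/u\in C_c^\infty(B)$.
\end{defi}

A profile is an eigenfunction of $-\Delta+W$ in $B$ with eigenvalue $0$. All profiles have the same sign on each component of $B\setminus Z$, so the balanced ones form a convex set.

\begin{lema}\label{tuning}
There is a balanced profile $u^*$ whose potential $W^*$ satisfies
$$
\lam_{k-2}(B;W^*)<0=\lam_{k-1}(B;W^*)=\lam_k(B;W^*)<\lam_{k+1}(B;W^*).
$$
Moreover, $(u^*,W^*)$ is a limit in $C^\infty$ of balanced profiles and potentials $(u,W)$ with $\lam_{k-1}(B;W)<0$.
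\end{lema}

\begin{proof}
\emph{Step 1.} Write $\theta=z/|z|$. For a radial balanced profile $u$, let $\mu(u)$ be the lowest eigenvalue of $-\Delta+W$ in $B$ on functions of the form $G(|z|)\theta_1$. We show that $\mu$ takes both signs. Let $\tau_i$ be the radial harmonic function that vanishes on $\{|z|=r_i\}$, has unit gradient there, and has the sign of the profiles nearby. Fix $d>0$ such that the shells $\{|\tau_i|\le2d\}$ are disjoint compact subsets of $B\setminus\{0\}$, and let $L$ be large.

Choose $u$ equal to $L^{-1}\sinh(L\tau_i)$ in these shells, where then $W=L^2|\nabla\tau_i|^2$. The function
$$
w=|u|+L^{-1}\sum_i\eta(\tau_i/d)\,e^{-L|\tau_i|}
$$
equals $L^{-1}\cosh(L\tau_i)$ for $|\tau_i|\le d$, so it is smooth and positive in $B$. We have $-\Delta w+Ww=0$, except where $d\le|\tau_i|\le2d$. There this quantity is $O(e^{-Ld})$ and $w\ge d$. Since $w$ is a positive supersolution, $\lam_1(B;W)\ge-Ce^{-Ld}$. Therefore $\mu(u)\ge n-1-Ce^{-Ld}>0$.

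Next choose $u$ equal to $L^{-1}\sin(L\tau_1)$ in the shell $\{|L\tau_1|\le3\pi/4\}$, where then $W=-L^2|\nabla\tau_1|^2$. Test with $\cos(2L\tau_1/3)\,\theta_1$, extended by zero outside this shell. Since $|\nabla\tau_1|^2dz$ is a constant multiple of $d\tau_1\,d\theta$, the form $Q_W$ takes the value $-C'L+O(1/L)$ with $C'>0$. Thus $\mu(u)<0$.

On the segment joining these two profiles we find one, still called $u$, with $\mu(u)=0$. By Sturm's theorem it has exactly $k-2$ negative radial eigenvalues. Spherical harmonics of degree at least two give positive eigenvalues. So there are $k-2$ negative eigenvalues in all, and the kernel is spanned by $u$ and by $\vp_i=G(|z|)\theta_i$, $i=1,\dots,n$. Here $G>0$ in $(0,1)$, and we take the $\vp_i$ orthonormal.

\emph{Step 2.} If $\psi\in C_c^\infty(B\setminus Z)$, then $ue^{t\psi}$ is a balanced profile with potential
$$
W+t\,u^{-2}\dv(u^2\nabla\psi)+t^2|\nabla\psi|^2 .
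$$
By first order perturbation theory, the eigenvalue $0$ splits, up to $O(t^2)$, into $t$ times the eigenvalues of the following form on the kernel:
$$
(\vp,\tilde\vp)\mapsto\int u^{-2}\dv(u^2\nabla\psi)\,\vp\tilde\vp=\int\psi\,\mathcal M(\vp\tilde\vp),\qquad
\mathcal M(F):=\dv\big(u^2\nabla(F/u^2)\big).
$$
This form vanishes when $\tilde\vp=u$, because $\mathcal M(\vp u)=u\Delta\vp-\vp\Delta u=0$. For smooth $F$ we have
\begin{equation}\label{M}
u^2\mathcal M(F)=2F|\nabla u|^2+O(|u|)\quad\text{near }Z.
\end{equation}
Hence the linear span of the matrices $(\mathcal M(\vp_i\vp_j)(z))_{i,j}$, $z\notin Z$, contains all the matrices $\theta\otimes\theta$, and so all symmetric matrices. We can therefore choose $\psi_0$ and $\psi_1$ for which the form has, in the basis $\vp_1,\dots,\vp_n$, the matrices $\diag(0,1,\dots,1)$ and $\diag(1,0,\dots,0)$.

Fix a small $t>0$. For $\sigma\in[-1,1]$, let $\lam_j(\sigma)$ be the eigenvalues in $B$ associated with the profile $ue^{t(\psi_0+\sigma\psi_1)}$. Up to $O(t^2)$, the numbers $\lam_{k-1}(\sigma),\dots,\lam_{k-1+n}(\sigma)$ are $0,t\sigma,t,\dots,t$ in increasing order. Thus $\lam_{k-2}(\sigma)<0<\lam_{k+1}(\sigma)$ for all $\sigma$, while $\lam_{k-1}(-1)<0<\lam_k(1)$. Since $0$ is always an eigenvalue, $\lam_{k-1}(\sigma)<0$ implies $\lam_k(\sigma)=0$.

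Let $\sigma^*=\sup\{\sigma\colon\lam_{k-1}(\sigma)<0\}$. By continuity $\lam_k(\sigma^*)=0$. Hence $\sigma^*<1$, and then $\lam_{k-1}(\sigma^*)=0$. The profile corresponding to $\sigma^*$ has the required properties.
\end{proof}

Let $X$ be the span of the first $k$ eigenfunctions of $-\Delta+W^*$ in $B$. Let $\vp\in X$ be an element of the kernel that is not a multiple of $u^*$. If $\vp$ vanished on $Z$, it would be a multiple of $u^*$ on each component of $B\setminus Z$, where $u^*$ is a first eigenfunction. These multiples would agree, because $\vp$ is $C^1$. So there is $x_0\in Z$ with $\vp(x_0)\ne0$.

Near $Z$ we use coordinates $(x,y)$, where $x\in Z$ is the nearest point and $y$ is the distance to $Z$, taken with the sign of the profiles. For small $r>0$ put
$$
T=T_r=\{(x,y)\colon |x-x_0|<r,\ |y|<r\},\qquad I=\{x\in Z\colon|x-x_0|\le r/2\}.
$$
Let $H_r$ be the space of the functions $h\in L^2(B)$ that belong to $H^1(B\setminus\overline T)$ and vanish on $\partial B$. For $h\in H_r$, taking traces on $\partial T$ from outside, we define
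\begin{gather*}
\|h\|_r^2=\int_{B\setminus T}|\nabla h|^2+\int_Bh^2,\\
P_W(h)=\int_{B\setminus T}\big(|\nabla h|^2+Wh^2\big)+\frac1r\int_Th^2-r^{-1/4}\int_{\partial T}h^2 .
\end{gather*}

\begin{lema}\label{coercive}
We have $\lam_k(B\setminus I;W^*)>0$. Moreover, there is $\kappa>0$ such that, for all small $r$,
\begin{align}
Q_{W^*}(h)&\ge\kappa\|h\|_{H^1}^2&&\text{for }h\in H^1_0(B)\cap X^\perp,\label{c1}\\
P_{W^*}(h)&\ge\kappa\|h\|_r^2&&\text{for }h\in H_r\cap X^\perp.\label{c2}
\end{align}
\end{lema}

\begin{proof}
Suppose that $Q_{W^*}\le0$ on a $k$-dimensional subspace of $H^1_0(B\setminus I)$. Its elements orthogonal to the first $k-2$ eigenfunctions form a space of dimension at least two, which must be the kernel. Then $\vp=0$ on $I$, which is false. This proves the first claim. Inequality \eqref{c1} follows from $\lam_{k+1}(B;W^*)>0$.

After dilation by $1/r$, the pairs $(T_r,T_{2r})$ are uniformly bi-Lipschitz to a fixed pair of cylinders. Extending $h$ minus its mean over $T_{2r}\setminus T_r$, we obtain $\bar h\in H^1_0(B)$ with $\bar h=h$ outside $T$ and $\|\bar h\|_{H^1}\le C\|h\|_r$. The scaled trace inequality and the embedding $H^1\subset L^{4n/(2n-3)}$ give
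$$
\int_{\partial T}h^2\le Cr\int_T|\nabla\bar h|^2+\frac Cr\int_T\bar h^2\le Cr^{1/2}\|h\|_r^2 .
$$

If \eqref{c2} fails, there are a sequence $r\to0$ and functions $h_r\perp X$ with $\|h_r\|_r=1$ and $\limsup P_{W^*}(h_r)\le0$. The boundary term tends to zero, and so $\int_Th_r^2\le Cr$. Along a subsequence, $\bar h_r\rightharpoonup h$ in $H^1_0(B)$, $h_r\to h$ in $L^2$, and $\one_{B\setminus T}\nabla h_r\rightharpoonup\nabla h$ in $L^2$. Then $h\perp X$ and $Q_{W^*}(h)\le0$, so $h=0$. But now $\limsup P_{W^*}(h_r)\le0$ forces $\|h_r\|_r\to0$, a contradiction.
\end{proof}

We fix $r$ so that Lemma \ref{coercive} holds. One more smallness condition on $r$, depending only on $u^*$, appears at the end of the proof of Proposition \ref{calibration}.

The next lemma moves the nodal set and prescribes the gradient on it. It is the step where the freedom of smooth, non-analytic coefficients is essential.

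\begin{lema}\label{borel}
Let $u$ be a profile with potential $W$, let $f,q\in C^\infty(Z)$, and let $\mathcal U\subset B$ be an open neighborhood of $\supp f\cup\supp q$. For small $\ve>0$ there are $w_\ve,\omega_\ve\in C^\infty(\overline B)$ such that
\begin{enumerate}
\item[(a)] $w_\ve-u$ and $\omega_\ve$ have compact support in $\mathcal U$ and tend to $0$ in $C^\infty$ as $\ve\to0$;
\item[(b)] the zero set of $w_\ve$ in $B$ is $Z_\ve=\{y=\ve f(x)\}$, and
$$|\nabla w_\ve|^2(x,\ve f(x))=|\nabla u|^2(x,0)+\ve q(x);$$
\item[(c)] $\Delta w_\ve=(W+\omega_\ve)w_\ve$, and $\omega_\ve$ vanishes to infinite order on $Z_\ve$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $t=y-\ve f(x)$. In the coordinates $(x,t)$, the coefficients of $\Delta-W$ are smooth in $(x,t,\ve)$, and the coefficient of $\partial_t^2$ is $|\nabla t|^2>0$. Hence the equation $\Delta w=Ww$ has a unique formal solution $\sum_{j\ge1}a_j(x,\ve)t^j$ with
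$$
a_1=\frac{(|\nabla u|^2(x,0)+\ve q(x))^{1/2}}{|\nabla t|_{t=0}} .
$$
The $a_j$ are computed recursively and are smooth. By uniqueness, the $a_j(x,0)$ are the Taylor coefficients of $u(x,\cdot)$, and $a_j(x,\ve)=a_j(x,0)$ for $x\notin\supp f\cup\supp q$. As in Borel's lemma, if $d_j\to0$ fast enough, then
$$
\tilde w_\ve=u(x,t)+\sum_{j\ge1}\big(a_j(x,\ve)-a_j(x,0)\big)\,t^j\,\eta(t/d_j)
$$
is smooth in $(x,t,\ve)$, and its Taylor series at $t=0$ is the formal solution.

Set $w_\ve=u+\eta(y/d)(\tilde w_\ve-u)$, with $d>0$ small and fixed. This family is smooth in $\ve$ and $w_0=u$, so (b) holds for small $\ve$. The function $\Delta w_\ve-Ww_\ve$ vanishes to infinite order on $Z_\ve$, and near $Z_\ve$ the quotient $w_\ve/t$ is smooth and positive. Therefore $\omega_\ve=(\Delta w_\ve-Ww_\ve)/w_\ve$ is smooth in all variables, including $\ve$, and $\omega_0=0$. This gives (a) and (c).
\end{proof}

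Take a balanced profile with $\lam_{k-1}<0$ very close to $u^*$. Apply Lemma \ref{borel} to it, with $f=0$ and a function $q\ge0$ that vanishes exactly on $I$. We obtain a profile $u^0$ with potential $W^0$, as close to $(u^*,W^*)$ in $C^\infty$ as we wish, such that
\begin{enumerate}
\item[($P_1$)] $\lam_{k-1}(B;W^0)<0<\lam_k(B\setminus I;W^0)$;
\item[($P_2$)] \eqref{c1} and \eqref{c2} hold for $W^0$, with $\kappa/2$ in place of $\kappa$;
\item[($P_3$)] the function $p=|\nabla u^0|^2-1$ on $Z$ is nonnegative and vanishes exactly on $I$.
\end{enumerate}
From now on $u^0$ is fixed. We now choose the holes.

\begin{lema}\label{holes}
There is $f\in C^\infty(Z)$ with $0\le f<r$, $\supp f=I$ and
$$\H^{n-1}(I\cap\{f=0\})>0,$$
and there is a space $Y\subset H^1_0(B)$ of dimension $k-1$ on which $Q_{W^0}$ is negative definite, whose elements have compact support in $B$ and vanish a.e.\ in $\{0<y<f(x)\}$.
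\end{lema}

\begin{proof}
By ($P_1$), $Q_{W^0}$ is negative definite on some $Y_0\subset C_c^\infty(B)$ of dimension $k-1$. Let $\delta>0$. Going through a dense sequence in the relative interior of $I$, and skipping the points already covered, we choose disjoint closed caps $D_i\subset I$ whose union is dense in $I$. Their radii $\rho_i<r$ can be as small as we like. Points have zero capacity, so we may assume that there are $0\le\zeta_i\in C_c^\infty(B)$ with
$$
\zeta_i=1\ \text{ on }D_i\times[-\rho_i,\rho_i],\qquad\|\zeta_i\|_{H^1}\le2^{-i}\delta .
$$
We may also assume that $\sum_i\H^{n-1}(D_i)<\H^{n-1}(I)$.

Let $f=\sum_if_i$, where $f_i$ is smooth, $0\le f_i\le\rho_i$, $\|f_i\|_{C^i}\le2^{-i}$, and $f_i$ is positive exactly in the interior of $D_i$. For small $\delta$, the space $Y=(1-\sum_i\zeta_i)^+Y_0$ has the required properties.
\end{proof}

We can now define the potential and the eigenfunction. Let $w_\ve,\omega_\ve$ be given by Lemma \ref{borel} for the profile $u^0$, this $f$, $q=0$ and $\mathcal U=T$. Let $\N$ be a closed collar of $\partial B$ in $\overline B$, away from $Z\cup T$, in which $u^0=a\tau$. Let $\beta\in C^\infty(\overline B)$ be supported in $\N$ and equal to $1$ near $\partial B$. For small $\ve$ we set
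\begin{align*}
&U_1=w_\ve,\quad U_2=-u^0,&&W_\ve=W^0+\omega_\ve\one_{\{w_\ve>0\}}&&\text{in }B\setminus\N,\\
&U_1=-U_2=\ve\phi(\tau/\ve)+\ve b(1-\beta),&&W_\ve=\Delta U_1/U_1&&\text{in }\N .
\end{align*}
In $\N$, the potential $W_\ve$ equals $\ve^{-2}|z|^{2-2n}$ for $\tau\le2\ve$ and is nonnegative for $\tau\le3\ve$. For $\tau\ge3\ve$ we have $U_1=a\tau-\ve b\beta$ and $W_\ve=O(\ve)$. By Lemma \ref{borel}(c), $W_\ve$ is smooth in $\overline B$. Given $R>1$, we extend it smoothly to $\R^n$ in such a way that $W_\ve\ge\ve^{-2}/2$ outside $B$ and $W_\ve-\ve^{-2}\in C_c^\infty(B_R)$. Finally, we put
$$
u_\ve=U_1^+-U_2^+,\qquad K_\ve=\{0<y<\ve f(x)\},\qquad c_\ve=|B\setminus K_\ve|,\qquad Q_\ve=Q_{W_\ve},
$$
and extend $u_\ve$ by zero outside $B$. The sets $\{U_1>0\}$ and $\{U_2>0\}$ are disjoint, and $\{u_\ve\ne0\}=B\setminus K_\ve$ up to a null set. Moreover, $u_\ve\to u^0$ uniformly. We record the properties that will be used.
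\begin{enumerate}
\item[($E_1$)] $U_1=-U_2=u_\ve$ in $\overline B\setminus T$, and $\partial_\nu u_\ve=-1$ on $\partial B$. On $\{U_i=0\}\cap B$ we have $|\nabla U_i|^2=1+p(x)$. The function $R_i=W_\ve U_i-\Delta U_i$ vanishes outside $T$ and satisfies $|R_i|\le U_i^-$.
\item[($E_2$)] $W_\ve\to W^0$ locally uniformly in $B$, $W_\ve\ge W^0-o(1)$ uniformly in $\R^n$, and $W_\ve\ge\ve^{-2}/2$ in the set $\{\tau\le2\ve\}$, which contains $\R^n\setminus B$.
\item[($E_3$)] $|\nabla u_\ve|\ge1$ in $\{0<\tau\le\ve\}$. There are $\gamma<1$ and $\delta>0$, independent of $\ve$, such that at each point of $\{\tau>\ve\}\setminus T$ either $\gamma|\nabla u_\ve|^2\ge1$ or $|u_\ve|\ge\delta$.
\end{enumerate}
For ($E_3$), note that $|\nabla u_\ve|\ge\cosh1$ in $\N\cap\{\tau>\ve\}$, that $u_\ve=u^0$ outside $\N\cup T$, and that $|\nabla u^0|>1$ on the compact set $Z\setminus T$.

\begin{lema}\label{admissible}
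For small $\ve$ there is a quasi-open set $A_\ve\subset B$, equal to $B\setminus K_\ve$ up to a null set, with $\lam_k(A_\ve;W_\ve)\le0$. Moreover, $Q_\ve(u_\ve)=0$.
\end{lema}

\begin{proof}
Let $v\in H^1_0(B)$ vanish a.e.\ in $K_\ve$. Green's formula in the smooth sets $\{U_i>0\}$ gives
$$
Q_\ve(u_\ve,v)=-\int_{Z_\ve}v\sqrt{1+p}+\int_Zv\sqrt{1+p}\,.
$$
Over $\{f>0\}$ both traces of $v$ vanish. Over $\{f=0\}$ the two hypersurfaces coincide and the integrals cancel. So $Q_\ve(u_\ve,v)=0$, and this applies to $v=u_\ve$ and to every $v\in Y$.

By ($E_2$), $Q_\ve$ is negative definite on $Y$ for small $\ve$. Hence $Y+\R u_\ve$ has dimension $k$, and $Q_\ve\le0$ on it. We let $A_\ve$ be the union of the sets $\{v\ne0\}$ over a basis of this space.
\end{proof}

It remains to prove that $A_\ve$ is optimal. The key is the following inequality, which requires no regularity of the competitor.

\begin{prop}\label{calibration}
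Let $\ve$ be small, let $v\in H^1(\R^n)$ with $|\{v\ne0\}|<\infty$, and let $h=v-u_\ve$. Then
\begin{multline}\label{key}
Q_\ve(v)+|\{v\ne0\}|-c_\ve\ge\int_{B\setminus T}\big(|\nabla h|^2-\one_{\{v=0\}}\big)\\
+\int_{\R^n\setminus T}W_\ve h^2+\frac1r\int_Th^2-r^{-1/4}\int_{\partial T}h^2 .
\end{multline}
\end{prop}

\begin{proof}
We drop the index $\ve$. In this proof $C$ depends only on $u^*$, and not on $r$. Since $r$ is small and $U_1,-U_2$ are close to $u^*$ in $T$, we may assume that in $T$
$$
\tfrac12\le\partial_yU_1\le2,\qquad\tfrac12\le-\partial_yU_2\le2,\qquad|\nabla U_i|+|\nabla^2U_i|+|W|\le C .
$$
Let $\mathcal L(v)=|\nabla v|^2+Wv^2+\one_{\{v\ne0\}}$. By Lemma \ref{admissible}, the left hand side of \eqref{key} is $\int_{\R^n}(\mathcal L(v)-\mathcal L(u))$.

\emph{Step 1: splitting into phases.} Put $v_1=v^+$ and $v_2=v^-$, and in $B$ let
$$
\chi_i=\one_{\{v_i>0\}},\qquad h_i=v_i-U_i,\qquad e_i=v_i-U_i^+,\qquad\Theta_i=e_i^2+2v_iU_i^- .
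$$
Let $S_i$ be the symmetric difference of $\{v_i>0\}$ and $\{U_i>0\}$. Then $h=e_1-e_2$, and expanding the squares gives, a.e.\ in $B$,
\begin{equation}\label{expand}
\begin{split}
\mathcal L(v)-\mathcal L(u)={}&\sum_i\chi_i\big(|\nabla h_i|^2+Wh_i^2\big)+2\sum_i\big(\nabla U_i\cdot\nabla e_i+WU_ie_i\big)\\
&+\sum_i\big(\chi_i-\one_{\{U_i>0\}}\big)\big(1-|\nabla U_i|^2-WU_i^2\big).
\end{split}
\end{equation}

By ($E_1$), the integral over $B$ of the second term is
$$
2\sum_i\int_TR_ie_i-2\int_{\partial B}v\ge-\sum_i\int_T\Theta_i-2\int_{\partial B}|v| .
$$
The last term is compensated by the exterior of $B$. Indeed, $v\in W^{1,1}(\R^n)$, and integration along rays gives
$$
2\int_{\partial B}|v|\le2\int_{\R^n\setminus B}|\nabla v|\le\int_{\R^n\setminus B}\big(|\nabla v|^2+\one_{\{v\ne0\}}\big)=\int_{\R^n\setminus B}\big(\mathcal L(v)-Wh^2\big).
$$

In $B\setminus T$ we have $U_1=-U_2=u$, and the first and third terms of \eqref{expand} add up to $|\nabla h|^2+Wh^2-\one_{\{v=0\}}$.

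In $T$, each $U_i$ has a zero on every segment $\{x\}\times(-r,r)$. By ($E_1$),
$$
\big|1-|\nabla U_i|^2-WU_i^2+p(x)\big|\le C|U_i| .
$$
Moreover, since $p\ge0$ and $p(x)=0$ in $K_\ve$,
$$
-p\sum_i\big(\chi_i-\one_{\{U_i>0\}}\big)=p\,\big(\one_{\{v=0\}}-\one_{K_\ve}\big)\ge0\quad\text{a.e.\ in }T.
$$
Finally, $h^2\le2(\Theta_1+\Theta_2)$. So \eqref{key} will follow if we show that
\begin{equation}\label{goal}
C\sum_i\int_T\Big(\chi_ih_i^2+\frac{\Theta_i}r+\one_{S_i}|U_i|\Big)\le\sum_i\int_T\chi_i|\nabla h_i|^2+r^{-1/4}\int_{\partial T}h^2 .
\end{equation}

\emph{Step 2: an estimate on segments.} Fix $x$ such that $v(x,\cdot)\in H^1(-r,r)$, and denote $\partial_y$ by a prime. Let
$$
m=\max_{[-r,r]}\Theta_1+\int_{-r}^r\one_{S_1}|U_1|\,dy,\qquad D=\int_{-r}^r\chi_1(h_1')^2\,dy .
$$
We have $\Theta_1=v_1^2-2v_1U_1+(U_1^+)^2$, so $h_1^2=\Theta_1+(U_1^-)^2$. Since $|U_1|\le4r$, this gives
$$
\int_{-r}^r\chi_1h_1^2\,dy\le\int_{-r}^r\big(\Theta_1+\one_{S_1}U_1^2\big)\,dy\le4rm .
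$$
On the other hand,
$$
\Theta_1'=2\chi_1h_1h_1'+2\,\one_{S_1}|U_1|\,U_1'\ge2\chi_1h_1h_1'+\one_{S_1}|U_1| .
$$
Integrating from an arbitrary point up to $r$, we get $m\le2\Theta_1(r)+4(4rmD)^{1/2}$. At $y=r$ we have $U_1=u>0$, and so $\Theta_1=(v^+-u)^2\le h^2$. Therefore
$$
m\le C\big(h(x,r)^2+rD\big).
$$
Reversing $y$, we obtain the same estimate for $i=2$, with $h(x,-r)$. After integration in $x$, the left hand side of \eqref{goal} is at most
$$
C\int_{\partial T}h^2+Cr\sum_i\int_T\chi_i|\nabla h_i|^2 .
$$
This proves \eqref{goal}, provided that $r$ was fixed with $Cr\le1$ and $C\le r^{-1/4}$.
\end{proof}

\begin{prop}\label{rigid}
Let $\ve$ be small. Let $A\subset\R^n$ be quasi-open with $|A|\le c_\ve$, and let $E\subset H^1_0(A)$ be a $k$-dimensional space on which $Q_\ve\le0$. Then $u_\ve\in E$.
\end{prop}

\begin{proof}
Suppose that this fails for spaces $E_\ve$ along a sequence $\ve\to0$. We pass to subsequences without further mention.

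\emph{Step 1.} Let $\tilde v_\ve\in E_\ve$ with $\|\tilde v_\ve\|_2=1$. By ($E_2$), these functions are bounded in $H^1(\R^n)$ and tend to zero in $L^2(\R^n\setminus B)$. So they converge in $L^2(\R^n)$ to some $\tilde v\in H^1_0(B)$, with $\|\tilde v\|_2=1$ and $Q_{W^0}(\tilde v)\le0$. By ($P_2$), $\tilde v\notin X^\perp$. It follows that $E_\ve\cap X^\perp=\{0\}$ for small $\ve$. Since $\dim X=k$, there is $v_\ve\in E_\ve$ with
$$
h_\ve:=v_\ve-u_\ve\perp X ,
$$
and $h_\ve\ne0$ by assumption.

We claim that $v_\ve\to u^0$ in $L^2$. By ($P_2$) we have $u^0\notin X^\perp$, so $1/\|v_\ve\|_2$ converges to some $\alpha\in[0,\infty)$. Take $\tilde v_\ve=v_\ve/\|v_\ve\|_2$ above. Then $\tilde v-\alpha u^0\perp X$ and $Q_{W^0}(\tilde v-\alpha u^0)=Q_{W^0}(\tilde v)\le0$. Hence $\tilde v=\alpha u^0$, so $\alpha>0$ and the claim follows. As $u^0\ne0$ a.e.\ in $B$, the measure of
$$
N_\ve=\{v_\ve=0\}\cap(B\setminus T)
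$$
tends to zero.

\emph{Step 2.} For $v=v_\ve$ the left hand side of \eqref{key} is at most $0$. Almost everywhere in $N_\ve$ we have $h_\ve=-u_\ve$ and $\nabla h_\ve=-\nabla u_\ve$. By ($E_3$), the function $|\nabla h_\ve|^2-\one_{N_\ve}$ is therefore nonnegative in $\{0<\tau\le\ve\}$, and in $G_\ve=\{\tau>\ve\}\setminus T$ it is at least
$$
(1-\gamma\one_{N_\ve})|\nabla h_\ve|^2-\delta^{-2}\one_{N_\ve}h_\ve^2 .
$$
Thus $\tilde h_\ve=h_\ve/\|h_\ve\|_2$ satisfies
\begin{multline}\label{normalized}
\int_{G_\ve}(1-\gamma\one_{N_\ve})|\nabla\tilde h_\ve|^2+\int_{\R^n\setminus T}W_\ve\tilde h_\ve^2+\frac1r\int_T\tilde h_\ve^2\\
\le r^{-1/4}\int_{\partial T}\tilde h_\ve^2+\delta^{-2}\int_{N_\ve}\tilde h_\ve^2 .
\end{multline}
The set $T$ is fixed, so the boundary term is at most $\frac{1-\gamma}2\int_{G_\ve}|\nabla\tilde h_\ve|^2+C$. Together with ($E_2$), this gives
$$
\int_{G_\ve}|\nabla\tilde h_\ve|^2+\ve^{-2}\int_{\{\tau\le2\ve\}}\tilde h_\ve^2\le C .
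$$
Hence the functions $\min\{1,(\tau/\ve-1)^+\}\,\tilde h_\ve$ are bounded in $H_r$, and their distance to $\tilde h_\ve$ in $L^2(\R^n)$ tends to zero. Let $h\in H_r\cap X^\perp$ be their weak limit. Then $\tilde h_\ve\to h$ strongly in $L^2(\R^n\setminus T)$ and in $L^2(\partial T)$. In particular,
$$
\int_T\tilde h_\ve^2\to\int_Th^2+\big(1-\|h\|_2^2\big).
$$
Since $|N_\ve|\to0$, the last term of \eqref{normalized} tends to zero, and
$$
\one_{G_\ve}(1-\gamma\one_{N_\ve})^{1/2}\nabla\tilde h_\ve\rightharpoonup\nabla h\quad\text{in }L^2(B\setminus T).
$$
Using ($E_2$) once more, we pass to the limit in \eqref{normalized} and obtain
$$
P_{W^0}(h)+\frac1r\big(1-\|h\|_2^2\big)\le0 .
$$
But $\|h\|_2\le1$, and $P_{W^0}(h)\ge\frac\kappa2\|h\|_2^2$ by ($P_2$). This is a contradiction.
\end{proof}

We have all the ingredients for the first theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $R>1$ with $R^nc<|\Omega_0|$, and fix a small $\ve$. We first consider \eqref{problem} in $\R^n$, with potential $W_\ve$ and volume $c_\ve$.

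Let $A$ be admissible with $\lam_k(A;W_\ve)\le0$. By Proposition \ref{rigid}, $u_\ve$ lies in the span of its first $k$ eigenfunctions. Since $Q_\ve(u_\ve)=0$, this forces $\lam_k(A;W_\ve)=0$. Moreover, $A$ contains $\{u_\ve\ne0\}$ up to a null set, and the latter set has measure $c_\ve$. So $A=B\setminus K_\ve$ up to a null set. In view of Lemma \ref{admissible}, the minimum is $0$ and (i) holds for $A_\ve$.

Suppose that a solution $A$ is open. It meets the open sets $K_\ve$ and $\R^n\setminus\overline B$ in null sets, so it is disjoint from them and from their closures. Since $\supp f=I$, we have $I\subset\overline{K_\ve}$. Hence $A\subset B\setminus I$, and ($E_2$) and ($P_1$) give
$$
\lam_k(A;W_\ve)\ge\lam_k(B\setminus I;W^0)-o(1)>0 .
$$
This contradiction proves (ii).

For (iii), take $\Sigma=I\cap\{f=0\}$. It has positive $\H^{n-1}$ measure and is contained in $\overline{K_\ve}$. At its points $f$ and $\nabla f$ vanish, so $K_\ve$ has density zero there.

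Finally, let $z_0$ be the center of $\Omega_0$ and $\ell=(c/c_\ve)^{1/n}$. Since $c_\ve\to|B|$, we have $B_{\ell R}(z_0)\subset\Omega_0$ for small $\ve$. We set
$$
A_*=z_0+\ell A_\ve,\qquad V(z)=\ell^{-2}\Big(W_\ve\Big(\frac{z-z_0}\ell\Big)-\ve^{-2}\Big).
$$
This proves the theorem for $\Omega=\R^n$. As $A_*\subset\Omega_0$, it follows for every $\Omega\supset\Omega_0$.
\end{proof}

\section{Proof of Theorem \ref{main.sphere}}\label{sec2}

We repeat the construction with $k=3$. The sphere $\S^n\subset\R^{n+1}$ takes the place of both $B$ and $\R^n$, and $Z$ is the equator $\{z_{n+1}=0\}$. The potential is now the constant $-n$, so the relevant form is
$$
Q_g(v)=\int_{\S^n}\big(|\nabla v|_g^2-nv^2\big)\,d\vol_g .
$$
A profile is a pair $(g,u)$ such that $\Delta_gu=-nu$, $\{u=0\}=Z$ and $du\ne0$ on $Z$. It is balanced if $|\nabla u|_g=1$ on $Z$. Each change of potential made in Section \ref{sec1} is replaced by a change of metric, by means of the following observation.

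\begin{lema}\label{metric}
Let $w,\omega\in C^\infty(\S^n)$, with $\omega<n$ and $dw\ne0$ on $\supp\omega$. Put $\rho=1-\omega/n$ and $\nu=dw/|dw|_g$, and let
$$
\tilde g=\rho\,\nu\otimes\nu+\rho^{\frac1{n-1}}(g-\nu\otimes\nu),
$$
with $\tilde g=g$ outside $\supp\omega$. Then $\tilde g$ is a smooth metric, and $\Delta_{\tilde g}w=-nw$ wherever $\Delta_gw=(-n+\omega)w$.
\end{lema}

\begin{proof}
We have $d\vol_{\tilde g}=\rho\,d\vol_g$ and $\nabla_{\tilde g}w=\rho^{-1}\nabla_gw$. Hence $\Delta_{\tilde g}w=\rho^{-1}\Delta_gw$.
\end{proof}

The next lemma is the counterpart of Lemma \ref{tuning}.

\begin{lema}\label{tuning.sphere}
There are balanced profiles $(g^*,u^*)$, with $g^*$ arbitrarily close in $C^\infty$ to the round metric and equal to it near $Z$, such that
$$
\lam_2(\S^n;g^*)=\lam_3(\S^n;g^*)=n<\lam_4(\S^n;g^*).
$$
Each of them is a limit in $C^\infty$ of balanced profiles with $\lam_2(\S^n;g)<n$.
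\end{lema}

\begin{proof}
The round metric and $u=z_{n+1}$ form a balanced profile. Its form has one negative eigenvalue, and its kernel is spanned by $u$ and the functions $z_i=(1-u^2)^{1/2}\theta_i$, $1\le i\le n$, where $\theta\in\S^{n-1}$. This is the situation reached in Step 1 of Lemma \ref{tuning}.

Let $\psi$ be smooth and supported away from $Z$ and the poles. Apply Lemma \ref{metric} with
$$
w=ue^{t\psi},\qquad\omega=t\,u^{-2}\dv(u^2\nabla\psi)+t^2|\nabla\psi|^2 .
$$
For small $t$ we obtain a balanced profile $(\tilde g,w)$. If $\nabla'$ is the gradient along the level sets of $w$, then in terms of the round metric
$$
Q_{\tilde g}(v)=\int\Big(|\nabla v|^2+\big(\rho^{\frac{n-2}{n-1}}-1\big)|\nabla'v|^2-n\rho v^2\Big).
$$
With $\alpha=\frac{n-2}{n(n-1)}$, the derivative of the associated bilinear form at $t=0$ is
$$
(\vp,\tilde\vp)\mapsto\int\psi\,\mathcal M\big(\vp\tilde\vp-\alpha\nabla'\vp\cdot\nabla'\tilde\vp\big).
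$$
On the kernel, it vanishes when $\tilde\vp=u$. For $\vp=z_i$ and $\tilde\vp=z_j$, the argument of $\mathcal M$ equals $(1+\alpha)\theta_i\theta_j-\alpha\delta_{ij}$ on $Z$. The differences of these matrices span the traceless symmetric matrices, and their trace is $2/n\ne0$. So they span all symmetric matrices. By \eqref{M}, every symmetric matrix is obtained for some $\psi$, and we conclude as in Step 2 of Lemma \ref{tuning}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.sphere}]
We define $X$, $T$, $I$ and $H_r$ from $(g^*,u^*)$ as before, with no condition on $\partial B$. The form $P_g$ is the part of $Q_g$ outside $T$, plus the terms $\frac1r\int_Th^2-r^{-1/4}\int_{\partial T}h^2$. These two terms, the $L^2$ norms and orthogonality always refer to $g^*$.

The proofs of Lemmas \ref{coercive}, \ref{borel} and \ref{holes} apply to any smooth metric. We use Lemma \ref{borel} with $f=0$, followed by Lemma \ref{metric}, which does not change the metric on $Z$. This gives a profile $(g^0,u^0)$ close to $(g^*,u^*)$ that satisfies ($P_1$)--($P_3$), where the eigenvalues are now those of $Q_{g^0}$.

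Next we use Lemma \ref{borel} with the function $f$ of Lemma \ref{holes}, and put $U_1=w_\ve$ and $U_2=-u^0$. Let $g_\ve$ be obtained from $g^0$ by Lemma \ref{metric}, with $w=w_\ve$ and the smooth function $\omega=\omega_\ve\one_{\{w_\ve>0\}}$. Then $g_\ve\to g^0$ in $C^\infty$. Also, $g_\ve=g^0$ outside $T$ and on $\{w_\ve\le0\}$, which contains $Z$, $Z_\ve$ and $\{U_2>0\}$.

It follows that $|\nabla U_i|^2_{g_\ve}=1+p$ on $\{U_i=0\}$, and that $R_i=-nU_i-\Delta_{g_\ve}U_i$ vanishes outside $T$ and on $\{U_i\ge0\}$. Since $R_i\to0$ in $C^1$, we have $|R_i|\le U_i^-$ for small $\ve$. So ($E_1$) and ($E_3$) hold for $g_\ve$, without the statements about $\partial B$ and $\tau$. The convergence $g_\ve\to g^0$ takes the place of ($E_2$).

Lemma \ref{admissible} and Propositions \ref{calibration} and \ref{rigid} now hold with the same proofs, with gradients and volumes taken with respect to $g_\ve$. The terms on $\partial B$ and outside $B$ are absent, and $G_\ve=\S^n\setminus T$. Properties (i)--(iii) follow as in the proof of Theorem \ref{main}, for $g=g_\ve$ and $c=\vol_{g_\ve}(\S^n\setminus K_\ve)$. For (ii) one uses that $\lam_3(\S^n\setminus I;g_\ve)\to\lam_3(\S^n\setminus I;g^0)>n$. Each of the changes of metric can be made arbitrarily small in $C^\infty$, and the proof is complete.
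\end{proof}

\section{Proof of Theorem \ref{main.s}}\label{sec3}

This is a standard compactness argument, combined with the uniqueness in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main.s}]
Let $m=\lam_k(A_*;V)$ and $m_s=\lam_k^s(A_s;V)$. The set $A_*$ is admissible for every $s$, and $Q_V^s\to Q_V$ on the span of its first $k$ eigenfunctions. Hence $\limsup_{s\uparrow1}m_s\le m$.

Take any sequence $s\uparrow1$ along which $m_s$ converges to some $m'\le m$. Let $v_1^s,\dots,v_k^s$ be the first $k$ orthonormal eigenfunctions of $A_s$. They are bounded in $H^{1/2}(\R^n)$ and vanish outside $\Omega$. Along a subsequence they converge, in $L^2$ and a.e., to an orthonormal system $v_1,\dots,v_k$. By Fatou's lemma applied to the Fourier transforms, every $v$ in the span of this system belongs to $H^1(\R^n)$ and satisfies $Q_V(v)\le m'\|v\|_2^2$.

The quasi-open set $A=\bigcup_j\{v_j\ne0\}$ thus satisfies $\lam_k(A;V)\le m'$. Moreover, $\one_A\le\liminf\one_{A_s}$ a.e., so $|A|\le c$. Theorem \ref{main} with $\Omega=\R^n$ gives $m'=m$ and $|A\triangle A_*|=0$. Therefore $|A_*\setminus A_s|\to0$. Since $|A_s|\le c=|A_*|$, also $|A_s\setminus A_*|\to0$. The sequence was arbitrary, and the theorem follows.
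\end{proof}

\end{document}
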